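\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\title{Tail and $1$-stable fluctuations of the derivative martingale for the
branching random walk in time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\begin{center}\textbf{Abstract}\end{center}
We study a branching random walk with an i.i.d.\ environment in time, in the
general boundary case where the associated random walk is centred only after
averaging over the environment. We determine the tail of the limit of the
derivative martingale and the rate of convergence to this limit. For almost
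every environment the tail is regularly varying with index $-1$ and equals
$(\log y)^{2\gamma-1+o(1)}/y$, where $\gamma$ is the persistence exponent of
Brownian motion above a quenched Brownian wall. The fluctuations are $1$-stable
and of order $n^{-1/2}$ at every strength of the disorder. The constant $1/2$
in their logarithmic centring is replaced by $1/2+\gamma-\gamma_1$, where
$\gamma_1$ is the persistence exponent above a size-biased wall.

\bigskip
\textbf{Keywords}: Branching random walk; random environment; derivative
martingale; quenched harmonic function; random wall; stable fluctuations.\\
\textbf{Mathematics Subject Classification}: Primary 60J80; 60K37; secondary
60F05; 60G42.
\end{minipage}
\end{center}

\section{Introduction and main result}

Let $\xi=(\xi_n,n\ge1)$ be an i.i.d.\ sequence with law $\mathbf P$, each value
of $\xi_n$ specifying the law of a point process $L_n$ on $\mathbb R$. Given
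$\xi$, we start from one particle at $0$. Each particle of generation $n-1$ is
replaced by children whose displacements form an independent copy of $L_n$.
This is the branching random walk in random environment (BRWRE) of Biggins and
Kyprianou \cite{BK04}. A particle $u$ has generation $|u|$, position $V(u)$ and
ancestors $u_i$. We write $\mathbb P_\xi$ for the quenched law, $\mathbb P$ for
the annealed law, and $\mathscr F_n$ for the $\sigma$-field generated by $\xi$
and the first $n$ generations.

In a constant environment, the limit of the derivative martingale
$\sum_{|u|=n}V(u)e^{-V(u)}$ is the random shift in the limit law of the minimum
\cite{Aid13}, and three basic questions about it have been answered. It is known
exactly when the limit is non-trivial \cite{BK04,Aid13,Che15}. Its tail is
equivalent to $1/y$ \cite{DL83,Bur09,Mad16,BIM21}. Finally, the martingale has
$1$-stable fluctuations of order $n^{-1/2}$, with a centring that involves
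$\frac12\log n$. This was predicted by Mueller and Munier \cite{MuM14}, and
proved by Maillard and Pain \cite{MP19} for branching Brownian motion and by
Buraczewski, Iksanov and Mallein \cite{BIM21} for branching random walks.

For the BRWRE, Hong and Liang \cite{HL23} answered the first question under the
hypothesis $\mathbb E_\xi\sum_{|u|=1}V(u)e^{-V(u)}=0$ for almost every $\xi$.
This requires all environments to have the same critical parameter. It fails,
for instance, when displacements are standard Gaussian and the environment
decides whether particles have two or three children. Without it, Mallein and
Mi\l o\'s \cite{MM18,MM19} showed that the logarithmic correction of the minimum
is governed by a new exponent, and Kriechbaum \cite{Kri22} proved tightness of
the minimum for Gaussian displacements. In this paper we answer the second and
third questions in this general case. As far as we know, they were open even
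under the hypothesis of \cite{HL23}.

We assume that
\begin{equation}\label{a1}
1\le\#\{u:|u|=1\}<\infty,\quad\mathbb P\text{-a.s.},
\end{equation}
and that we are in the \textit{boundary case}:
\begin{equation}\label{a2}
\mathbb E_\xi\Big[\sum_{|u|=1}e^{-V(u)}\Big]=1\quad\mathbf P\text{-a.s.},\qquad
\mathbb E\Big[\sum_{|u|=1}V(u)e^{-V(u)}\Big]=0 .
\end{equation}
The second expectation is annealed, so \eqref{a2} is only a normalisation.
Indeed, let $\Psi_i(t)=\log\mathbb E_\xi\sum_{x\in L_i}e^{-tx}$. If $t>0$ solves
$\mathbf E\Psi_1(t)=t\,\mathbf E\Psi_1'(t)$, then
$tV(u)+\sum_{i\le|u|}\Psi_i(t)$ satisfies \eqref{a2}. Let $\mu_n$ be the
probability measure $B\mapsto\mathbb E_\xi\sum_{x\in L_n}\one_B(x)e^{-x}$. We
also assume that for some $\delta\in(0,1/2)$, $\mathbf P$-a.s.,
\begin{equation}\label{a3}
\mathbb E_\xi\Big[\Big(\sum_{|u|=1}e^{-V(u)+\delta|V(u)|}\Big)^{1+\delta}\Big]
\le\frac1\delta,\qquad \mu_1(dx)\ge\delta\one_{[-\delta,\delta]}(x)\,dx .
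\end{equation}
The Gaussian example above is covered.

Given $\xi$, let $(S_n)$ be the random walk whose $n$-th step has law $\mu_n$.
We write $P_{k,x}$ for the quenched law of this walk, or of the BRWRE, started
from $x$ at time $k$, and we put $P=P_{0,0}$. Let $\tau$ be the first time at
which the walk is negative. The strength of the disorder is measured by
\[
\beta:=\Big(\frac{\mathbf{Var}(\mathbb E_\xi S_1)}
{\mathbf E\,\mathrm{Var}_\xi(S_1)}\Big)^{1/2},
\]
and the setting of \cite{HL23} is $\beta=0$. For independent standard Brownian
motions $B$ and $W$, let $\pi_T$ be the conditional probability, given $W$, that
$B_t\ge\beta W_t$ for all $t\in[1,T]$. Define
\begin{equation}\label{exps}
\gamma:=-\lim_{T\to\infty}\frac{\log\pi_T}{\log T},\qquad
\rho(q):=-\lim_{T\to\infty}\frac{\log\mathbf E[\pi_T^q]}{\log T},\qquad
\gamma_1:=\rho'(1).
\end{equation}
By \cite{MM18}, the first limit exists a.s., and $\gamma$ is a convex and
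strictly increasing function of $\beta\ge0$, equal to $1/2$ at $0$. We show in
Lemma \ref{mom} that $\rho$ and $\gamma_1$ are well defined and that
$0\le\gamma_1\le1/2$.

When $\beta>0$, the sum $\sum V(u)e^{-V(u)}$ is not a quenched martingale, and
$V(u)$ has to be replaced by a harmonic function of it. We prove that
\[
U_k(x):=\lim_{m\to\infty}\frac{P_{k,x}(\tau>m)}{P(\tau>m)}
\]
exists, and we define the \textit{derivative martingale} by
\[
D_n:=\sum_{|u|=n}U_n(V(u))e^{-V(u)} .
\]
It is a martingale up to particles that visit $(-\infty,0)$, which a.s.\ happens
in finitely many generations only. Set
\[
g_k(x):=U_k(x)-U_k(x-1),\qquad a_n:=E[g_n(S_n);\tau>n].
\]
Then $a_n$ is the probability that the walk conditioned to stay non-negative
visits $[0,1)$ at or after time $n$. Finally, let $\mathcal S_t$ be the
spectrally positive $1$-stable law with
$\int e^{-sy}\mathcal S_t(dy)=e^{ts\log s}$ for $s>0$.

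\begin{theorem}\label{main}
Assume \eqref{a1}, \eqref{a2} and \eqref{a3}.

$(1)$ $D_n$ converges $\mathbb P$-a.s.\ to a limit $D_\infty\in(0,\infty)$.

$(2)$ For almost all $\xi$, the function $y\mapsto g_0(\log y)$ is slowly
varying and
\[
\mathbb P_\xi(D_\infty>y)\sim\frac{g_0(\log y)}{y}
=\frac{(\log y)^{2\gamma-1+o(1)}}{y},\qquad y\to\infty .
\]
If $\beta=0$, then $\widetilde D_\infty:=\lim_n\sum_{|u|=n}V(u)e^{-V(u)}$ is a
multiple of $D_\infty$ by a factor depending only on $\xi$, and
$\mathbb P_\xi(\widetilde D_\infty>y)\sim1/y$ for almost all $\xi$.

$(3)$ The sequences $\sqrt n\,a_n$ and $1/(\sqrt n\,a_n)$ are tight under
$\mathbf P$. There are $b_n=b_n(\xi)$ with
\[
\frac{b_n}{\log n}\longrightarrow\kappa:=\frac12+\gamma-\gamma_1
\quad\text{in $\mathbf P$-probability},
\]
such that, for every bounded continuous $f$,
\[
\mathbb E\Big[f\Big(\frac{D_\infty-D_n}{a_n}+b_nD_n\Big)\,\Big|\,\mathscr F_n\Big]
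\longrightarrow\int f\,d\mathcal S_{D_\infty}
\quad\text{in $\mathbb P$-probability}.
\]
In particular $(D_n-D_\infty)/(a_n\log n)\to\kappa D_\infty$ in
$\mathbb P$-probability.
\end{theorem}

The main content is in (2) and (3). For $\beta=0$ we have
$\gamma=\gamma_1=\kappa=1/2$, as in a constant environment. For every $\beta>0$
the tail is heavier than $1/y$ and $\kappa\ge\gamma>1/2$, while the order and
the limit law of the fluctuations do not change. We have not tried to optimise
\eqref{a3}, which is stronger than the assumptions of \cite{HL23}, and we know
no closed formula for $\gamma$ or $\gamma_1$.

We now outline the proof. As in \cite{DL83,BIM21}, the tail is read from the
Laplace transform of $D_\infty$. The renewal theory used there is not available,
since the quenched walk is inhomogeneous and has a random drift. We use instead
the fact that a derivative of the rescaled Laplace transform is a
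non-negative function which is harmonic up to exponentially small errors. A
gradient estimate shows that such a function varies slowly, and identifies it
with $g_k$. The same estimate, together with a law of large numbers for the
particles of generation $n$, gives the stable limit. As in \cite{MuM14,MP19},
$b_n$ is the height at which a single particle carries a weight of order
$n^{-1/2}$. The new point is that the conditioned walk returns to low heights
only at times followed by an atypically favourable environment. At those times
$U$ is of order $n^{\gamma-\gamma_1}$ near the origin, and this produces
$\kappa$.

Section \ref{s2} constructs $U$ and studies the conditioned walk. Section
\ref{s3} treats the convergence of $D_n$ and the spinal decomposition. Theorem
\ref{main} is proved in Section \ref{s4}. Two lemmas on the walk are proved in
the Appendix.

Constants $c,C>0$ depend only on the law of the environment, and $C_\xi$ may
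also depend on $\xi$. Statements hold for almost all $\xi$, and the meaning of
``large'' may depend on $\xi$. We write $\Lambda_n$ for any factor of the form
$\exp((\log\log n)^C)$, and $p_n:=P(\tau>n)$. Times such as $n/8$ are rounded
down.

\section{Quenched harmonic function and conditioned random walk}\label{s2}

\subsection{The many-to-one lemma and the free walk}

For measurable $f\ge0$, induction on $n$ gives the many-to-one formula
\[
E_{k,x}\Big[\sum_{|u|=n}f(V(u_k),\dots,V(u_n))\Big]
=E_{k,x}\big[e^{S_n-x}f(S_k,\dots,S_n)\big].
\]
By \eqref{a3}, the steps have uniformly bounded exponential moments, and their
variances are bounded below. The next lemma is proved in the Appendix.

\begin{lemma}\label{free}
Let $X=(X_1,\dots,X_m)$ be $m\ge C$ consecutive steps, and let
$\bar S_i=\sum_{j\le i}(X_j-EX_j)$.

$(1)$ For $|s|\le\delta/2$, $0\le t\le\sqrt m$, $1\le H\le\sqrt m$ and
$z\in\mathbb R$,
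\begin{gather*}
Ee^{s\bar S_m}\le e^{Cs^2m},\qquad
P\big(\max_i|\bar S_i|\ge t\sqrt m\big)\le2e^{-ct^2},\\
P(\bar S_m\in[z,z+H])\le CHm^{-1/2}e^{-c|z|/\sqrt m}.
\end{gather*}

$(2)$ Let $1\le K\le c\sqrt m$. On an enlarged space there is an event $G$ with
$P(G^c)\le Ce^{-cK^2}$ and the following property. For $|v|\le K\sqrt m$ there
is a random vector $X^v$, defined on $G$, with $\sum X_i^v=\sum X_i+v$, with
$X^v_i\ge X_i$ for all $i$ if $v\ge0$, and with
\[
E[F(X^v);G]\le e^{CK|v|/\sqrt m}E[F(X)]\quad\text{for all }F\ge0 .
\]

$(3)$ For $1\le A\le c\sqrt m$, as measures on $\{|z|\le A\sqrt m\}$,
\[
P\big(\bar S_m\in dz,\ \min_i\bar S_i\ge\min(0,z)-\sqrt m\big)
\ge e^{-CA^2}m^{-1/2}dz .
\]
\end{lemma}

The \textit{wall} $\omega_n:=ES_n$ is, under $\mathbf P$, a centred random walk
with bounded steps. Put
\[
A_n:=1+\sup_{k\ge n}\frac{\max_{i\le k}|\omega_i|}{\sqrt{k\log(ek/n)}} .
\]
Hoeffding's maximal inequality on dyadic blocks gives
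$\mathbf P(A_n>A)\le Ce^{-cA^2}$ for all $n$. By Fatou's lemma,
$\liminf A_n<\infty$ a.s. Since $A_n\le2A_{2^j}$ for $2^j\le n\le2^{j+1}$, the
Borel--Cantelli lemma shows that for large $n$
\begin{equation}\label{wall}
A_n\le\log\log n,\qquad
|\omega_{k+i}-\omega_k|\le\sqrt i\,\log n\quad\text{for all }k,i\le n .
\end{equation}

We use the following result of Mallein and Mi\l o\'s (\cite{MM18}; see also
\cite[Section 3]{MM19}). It holds for a walk in an i.i.d.\ environment which is
centred under the annealed law, has uniformly bounded quenched exponential
moments, and has positive mean quenched variance. If $y_n\to\infty$ and
$\log y_n=o(\log n)$, then
\begin{equation}\label{MM}
P_{0,y_n}(\tau>n)=n^{-\gamma+o(1)},\quad\mathbf P\text{-a.s.}
\end{equation}

\subsection{Quenched harmonic function}

Call $h=(h_k(x))$ \textit{admissible} if $h_k$ is non-decreasing, vanishes
exactly on $(-\infty,0)$, satisfies $h_k(x)\le C_h(1+k+|x|)^{C_h}$, and
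\[
h_k(x)=E_{k,x}[h_{k+1}(S_{k+1})]\quad\text{for }x\ge0 .
\]
We also consider $h^m_k(x):=P_{k,x}(\tau>m)$ for $k\le m$, extended by
$h^m_k\equiv1$ for $k>m$. In both cases $h_k(S_k)$ is a submartingale and
$h_k(S_k)\one_{\{\tau>k\}}$ is a supermartingale. Let $P^h_{k,x}$ be the
$h$-transform of the walk, which has density $\one_{\{\tau>l\}}h_l(S_l)/h_k(x)$
up to time $l$ (with $l\le m$ if $h=h^m$). This density is increasing in the
steps, so Harris' inequality applies to it.

The next lemma and the coupling that follows it adapt the boundary Harnack and
separation arguments known for conditioned Brownian motion, as in \cite{Law96}.

\begin{lemma}\label{har}
Let $n$ be large, $A_n\le A\le\log\log n$ and $r=8A\sqrt n$. Let $h$ be
admissible or equal to $h^m$ with $m\ge n$, and put $\bar h=h_n(r)$.

$(1)$ For $k\le n$ and $x\ge0$,
$h_k(x)\le\bar h\exp(CA^2\log^2(e+x/\sqrt n))$.

$(2)$ For $k\le n/2$, $h_k(r)\ge e^{-CA^2}\bar h$ and
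$h_k(0)\ge e^{-\log^5n}\bar h$.

$(3)$ For $k\le l\le n/2$ and $x\ge0$,
$E^h_{k,x}[e^{S_l/\sqrt n}]\le\exp(2x/\sqrt n+CA^3)$.

$(4)$ For $k+n/32\le l\le n/2$ and $0\le x\le r$,
\[
e^{-CA^2}\le\frac{h_k(x)}{\bar h\,P_{k,x}(\tau>l)}\le e^{CA^3}.
\]

$(5)$ For $k\le n/32$ and $0\le x\le\sqrt n$, the law of $S_{n/8}$ under
$P^h_{k,x}$ dominates $e^{-CA^6}$ times the uniform law on $[r,2r]$.
\end{lemma}

\begin{proof}
Up to time $n$ the increments of the wall are at most $r/4$. Hence, by Lemma
\ref{free}(3), if $k+n/32\le l\le n$ and $x,y\in[r,B\sqrt n]$ with
$B\le n^{1/4}$, then
\begin{equation}\label{steer}
P_{k,x}\big(S_l\in dy,\min_{k\le i\le l}S_i\ge1\big)\ge e^{-CB^2}n^{-1/2}dy .
\end{equation}
In particular $P(S_l-S_k\ge r)\ge e^{-CA^2}$.

(1) Put $n_j=4^jn$, $\alpha_j=A\sqrt{1+2j}$ and $r_j=8\alpha_j\sqrt{n_j}$. Then
$|\omega_i|\le\alpha_j\sqrt{n_j}$ for $i\le n_j$. Let $K\ge3$ be a constant. By
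Lemma \ref{free}(3), the walk goes from $r_j$ at time $n_j$ to above $r_{j+1}$
at time $n_{j+1}$, without being killed, with probability at least
$e^{-C\alpha_j^2}$. It goes above $Kr_{j+1}$ with probability at least
$e^{-CK^2\alpha_j^2}$. Therefore, for $j\ge1$,
\[
h_{n_j}(Kr_j)\le\bar h\exp\Big(C\sum_{i<j}\alpha_i^2+CK^2\alpha_j^2\Big).
\]
Let $j_0\ge1$ be the least index with $r_{j_0}\ge x$, and let $J$ be the first
$j\ge j_0$ with $S_{n_j}\le Kr_j$. On $\{J>j\}$, the centred displacement
between times $k$ and $n_i$ exceeds $Kr_i/2$ for every $i\in[j_0,j]$. Apply the
exponential Chebyshev inequality to the sum of these displacements with weights
$cK\alpha_i/\sqrt{n_i}$. The weights decrease geometrically, so Lemma
\ref{free}(1) gives
\[
P_{k,x}(J>j)\le\exp\Big(-cK^2\sum_{i=j_0}^j\alpha_i^2\Big).
\]
This decay and the polynomial growth of $h$ allow us to stop the submartingale
at $n_J$. If $K$ is large enough, we obtain
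\[
h_k(x)\le\sum_{j\ge j_0}P_{k,x}(J\ge j)\,h_{n_j}(Kr_j)
\le\bar h\,e^{CA^2j_0^2}\sum_{d\ge0}e^{CA^2d-A^2d^2}\le\bar h\,e^{CA^2j_0^2}.
\]
Since $j_0\le C\log(e+x/\sqrt n)$, this proves (1). We will use it in the form
\begin{equation}\label{lin}
h_k(x)\le\bar h\exp(C_\varepsilon A^3+\varepsilon x/\sqrt n),
\qquad\varepsilon>0 .
\end{equation}

(2) The first bound follows from \eqref{steer}. For the second, force the first
$i_0=\lceil\log^4n\rceil$ steps to lie in $[\delta/2,\delta]$. This has
probability at least $e^{-C\log^4n}$ and brings the walk above
$10\sqrt{i_0}\log n$. Let $i\ge i_0$ and $i'\in[2i,4i]$. By \eqref{wall} and
Lemma \ref{free}(3), the walk goes from above $10\sqrt i\log n$ at time $k+i$ to
above $10\sqrt{i'}\log n$ at time $k+i'$, without being killed, with probability
at least $e^{-C\log^2n}$. After at most $C\log n$ such stages it is above $r$ at
time $n$.

(3) If $x\ge r$, then by \eqref{lin} and (2) the density of $P^h_{k,x}$ is at
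most $\exp(CA^3+S_l/\sqrt n)$, and Lemma \ref{free}(1) gives the claim. If
$x<r$, let $\sigma$ be the first time at which $S\ge r$. On $\{\sigma>l\}$ we
have $S_l<r$. On $\{\sigma\le l,S_\sigma\le2r\}$ we use the first case at time
$\sigma$. The remaining event requires a step larger than $r$. By \eqref{lin},
(2) and the Cauchy--Schwarz inequality, it contributes at most
$e^{\log^5n+CA^3}(Cne^{-\delta r})^{1/2}\le1$.

(4) By Harris' inequality,
$P_{k,x}(\tau>l,S_l\ge r)\ge e^{-CA^2}P_{k,x}(\tau>l)$, and (2) gives the lower
bound. By (3), $P^h_{k,x}(S_l\le CA^3\sqrt n)\ge1/2$. Hence
$h_k(x)\le2P_{k,x}(\tau>l)h_l(CA^3\sqrt n)$, and (1) gives the upper bound.

(5) By Harris' inequality, $P^h_{k,x}(S_{n/16}\ge r)\ge e^{-CA^2}$. By (3), half
of this mass lies in $[r,CA^3\sqrt n]$. From such a point $z$, apply
\eqref{steer} with $B=CA^3$, and note that
$h_{n/8}(y)/h_{n/16}(z)\ge e^{-CA^3}$ for $y\ge r$ by (1) and (2).
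\end{proof}

\begin{proposition}\label{U}
$(1)$ The limit $U$ exists and is admissible. Every admissible function is a
multiple of $U$.

$(2)$ We have $p_n=n^{-\gamma+o(1)}$ and $U_0(x)=x^{2\gamma+o(1)}$. Moreover
$U_k(x)\le C_\xi(1+k+|x|)^C$, and $U_k(0)\ge e^{-\log^5n}$ for large $n$ and
$k\le n/2$.

$(3)$ Write $P^+_{k,x}=P^U_{k,x}$ and $P^+=P^+_{0,0}$. With
$\mathbf P$-probability tending to $1$, for all $k,x\in[0,n^{1/4}]$, the laws of
$S_n$ under $P^+_{k,x}$ and $P^+$ are within $e^{-\sqrt{\log n}}$ in total
variation.
\end{proposition}

\begin{proof}
Apply Lemma \ref{har}(1),(2) to $h^n$ at the scale $\log^3n$. This gives
$P_{0,\log n}(\tau>n)\le n^{o(1)}p_n$, so $p_n=n^{-\gamma+o(1)}$ by \eqref{MM}.

Fix $A$ and $R\ge2$. Let $n_1<\dots<n_L$ be large scales with $A_{n_i}\le A$ and
$n_{i+1}\ge R^2n_i$. Consider two $h$-processes started before time $n_1/32$ and
below $\sqrt{n_1}$. By Lemma \ref{har}(3), each of them exceeds $\sqrt{n_{i+1}}$
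at time $n_i/8$ with probability at most $e^{CA^3-R}$. If neither does, Lemma
\ref{har}(5) couples them at time $n_{i+1}/8$ with probability at least
$c_A:=e^{-CA^6}$. So from time $n_L$ on, the total variation distance between
their laws is at most
\begin{equation}\label{tv}
(1-c_A)^L+2Le^{CA^3-R}.
\end{equation}

Fix $k$, $x\ge0$, $A>\liminf A_n$ and a small $\varepsilon>0$. Choose the scales
so that \eqref{tv} is at most $\varepsilon$, and then choose $n\ge8n_L$ with
$A_n\le A$. Let $\nu$ and $\nu_0$ be the laws at time $n/8$ of the killed walk
started from $(k,x)$ and from $(0,0)$. Let $\phi$ be the density, with respect
to $\nu_0$, of the absolutely continuous part of $\nu$. For every $h$ as in
Lemma \ref{har}, with $\chi(h):=h_k(x)/h_0(0)$, we have
\[
E^h_{0,0}\big|\phi(S_{n/8})/\chi(h)-1\big|\le2\varepsilon .
\]
By Lemma \ref{har}(5), the average of $|\phi/\chi(h)-1|$ over $[r,2r]$ is at
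most $2\varepsilon/c_A$. As $\phi$ does not depend on $h$, any two such
functions satisfy $\chi(h)/\chi(h')=1+O(\varepsilon/c_A)$. This proves that $U$
exists and is positive on $[0,\infty)$, and that all admissible functions are
proportional to it. Lemma \ref{har}(1) and dominated convergence show that $U$
is harmonic.

Take $A=\log\log n$. Lemma \ref{har}(4) applied to $h^m/p_m$ gives, as
$m\to\infty$,
\begin{equation}\label{up}
\Lambda_n^{-1}\le U_n(r)\,p_l\le\Lambda_n\qquad\text{for }n/32\le l\le n/2 .
\end{equation}
Thus $U_n(r)=n^{\gamma+o(1)}$. Parts (1) and (2) of Lemma \ref{har} pass to the
limit and give the remaining bounds in (2). In particular $U$ is admissible.

For (3), take $R=\lceil\log n\rceil$ and the scales
$\lceil\sqrt n\rceil R^{2i}$ with $1\le i\le\log n/(5\log\log n)$. By Markov's
inequality, with $\mathbf P$-probability at least $1-Ce^{-cA^2}$, half of them
satisfy $A_{n_i}\le A$. Then \eqref{tv} is at most $e^{-\sqrt{\log n}}$ for
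large $n$. Since $A$ is arbitrary, (3) follows.
\end{proof}

The following gradient estimate takes the place of the renewal theorem.

\begin{lemma}\label{grad}
Suppose that $0\le f_k(x)\le C_\xi(1+k+|x|)^C$ and that
\[
|f_k(x)-E_{k,x}f_{k+1}(S_{k+1})|\le C_\xi(1+k+x)^Ce^{-cx}\quad\text{for }x\ge1 .
\]
Then for large $x$, $k\le x^6$ and $|v|\le x^{2/3}$,
\[
|f_k(x+v)-f_k(x)|\le\frac{|v|\log^9x}{x}f_k(x)+e^{-\log^6x}.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor x^2/\log^9x\rfloor$ and $K=\log^4x$. By \eqref{wall} and Lemma
\ref{free}(1), the walk started from $y\in\{x,x+v\}$ leaves $[x/2,2x]$ within
$m$ steps with probability at most $e^{-c\log^9x}$. Using the Cauchy--Schwarz
inequality on this event and on the event $G^c$ of Lemma \ref{free}(2), we get
\[
f_k(y)=E_{k,y}[f_{k+m}(S_{k+m})]+O(e^{-\log^7x})
=E_{k,y}[f_{k+m}(S_{k+m});G]+O(e^{-\log^7x}).
\]
Lemma \ref{free}(2) now gives
$f_k(x+v)\le e^{CK|v|/\sqrt m}f_k(x)+O(e^{-\log^7x})$, and the same inequality
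with $x$ and $x+v$ exchanged.
\end{proof}

The lemma applies to $U$ and to $g$, both of which are harmonic for $x\ge1$. By
Proposition \ref{U}(2), its additive error is at most $x^{-10}U_k(x)$. In
particular $g_k(x)\le2U_k(x)x^{-1}\log^9x$ in its range.

\subsection{Random walk conditioned to stay non-negative}

\begin{lemma}\label{dip}
Let $n,A,r$ be as in Lemma \ref{har}, $\bar U=U_n(r)$ and $l=n/8$.

$(1)$ For $k\le n/32$, $0\le x\le\sqrt n$ and $1\le H\le\sqrt n/4$,
\[
P^+_{k,x}\big(\inf_{i\ge l}S_i<H\big)
=\frac{E_{k,x}[U_l(S_l)-U_l(S_l-H);\tau>l]}{U_k(x)}
\le e^{CA^3}\frac H{\sqrt n}.
\]

$(2)$ For $k\le l$ and $x\in[r,2r]$, $g_k(x)\ge e^{-CA^2}\bar U/\sqrt n$.
\end{lemma}

\begin{proof}
(1) Let $U_l(dy)$ be the Stieltjes measure of $U_l$. By Lemma \ref{free}(1) and
\eqref{lin}, for $z\ge0$,
\[
E_{n/16,z}[U_l(S_l)-U_l(S_l-H)]
\le\frac{e^{CA}H}{\sqrt n}\int e^{-c|y-z|/\sqrt n}U_l(dy)
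\le\frac H{\sqrt n}\,\bar Ue^{CA^3+z/\sqrt n}.
\]
Moreover $\bar UE_{k,x}[e^{S_{n/16}/\sqrt n};\tau>n/16]\le e^{CA^3}U_k(x)$. This
follows from Lemma \ref{har}(4) on $\{S_{n/16}<r\}$, and from Lemma
\ref{har}(2),(3) on the complement. The inequality in (1) is proved.

Consequently, for fixed $j,z,H$, the expectation
$E_{j,z}[U_l(S_l)-U_l(S_l-H);\tau>l]$ tends to $0$ as $l\to\infty$. Since
$U_j(z-H)=E_{j,z}[U_l(S_l-H);\min_{j\le i\le l}S_i\ge H]$, we obtain
\begin{equation}\label{min}
P^+_{j,z}\big(\inf_{i\ge j}S_i\ge H\big)=U_j(z-H)/U_j(z).
\end{equation}
This gives the equality in (1).

(2) Since $g\ge0$ is harmonic on $[1,\infty)$, \eqref{steer} gives
\[
g_k(x)\ge\frac{e^{-CA^2}}{\sqrt n}\int_r^{5r}g_{n/4}(y)\,dy
\ge\frac{e^{-CA^2}}{\sqrt n}\big(U_{n/4}(4r)-U_{n/4}(2r)\big).
\]
By translation and monotonicity, the last difference is at least
$E_{n/4,4r}[U_{n/2}(S_{n/2});\tau>n/2,\ r\le S_{n/2}<2r]$. This is at least
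$e^{-CA^2}\bar U$ by \eqref{steer} and Lemma \ref{har}(2).
\end{proof}

We have $a_l=E^+[g_l(S_l)/U_l(S_l)]$. So Lemma \ref{dip} and Lemma
\ref{har}(1),(5), with $n=8l$ and $A=A_n$, give for large $l$
\begin{equation}\label{an}
e^{-CA_{8l}^6}\le\sqrt l\,a_l\le e^{CA_{8l}^3}.
\end{equation}
This proves the tightness statements in Theorem \ref{main}(3), and shows that
$\Lambda_l^{-1}\le\sqrt l\,a_l\le\Lambda_l$ for large $l$. Summing Lemma
\ref{dip}(1) over dyadic scales, we also get, for large $n$, $k\le n/4$ and
$0\le x\le\sqrt n$,
\begin{equation}\label{late}
P^+_{k,x}\big(\exists i\ge n:S_i<\log^7(i+x)\big)\le\Lambda_n/\sqrt n .
\end{equation}

Next we estimate the chance of being low at a given time. Put
\[
\hat p_i(H):=P(S_i-S_j\le H\text{ for all }j\in[2i/3,i]),\qquad
\check p_i(H):=P_{i,H}(\tau>2i).
\]
The first quantity depends on $\xi_1,\dots,\xi_i$, and the second on later
coordinates. Under $\mathbb P$ the walk has i.i.d.\ centred steps with finite
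variance. So for $H\ge1$ both quantities have $\mathbf P$-mean at most
$CH/\sqrt i$, by the classical bound of \cite{Koz76}.

\begin{lemma}\label{low}
Fix $k$ and $x\ge0$. For large $i$, $1\le H\le\sqrt i$ and $j\in\{i,i+1\}$, we
have $U_j(2H)\le i^{\gamma+o(1)}\check p_j(2H)$ and
\[
U_j(2H)\,P_{k,x}(\tau>i,S_i\le H)
\le\Lambda_i\frac H{\sqrt i}\,\hat p_i(H)\,\check p_j(2H).
\]
\end{lemma}

\begin{proof}
Lemma \ref{har}(4) and \eqref{up} at the scale $4j$ give
$U_j(2H)\le\Lambda_i\check p_j(2H)/p_{i/3}$. Condition on the steps in the first
and last thirds of $[0,i]$, and apply Lemma \ref{free}(1) to the middle third.
This gives
\[
P_{k,x}(\tau>i,S_i\le H)\le CP_{k,x}(\tau>i/3)\,Hi^{-1/2}\hat p_i(H).
\]
Finally $P_{k,x}(\tau>i/3)\sim U_k(x)p_{i/3}$.
\end{proof}

The last lemma of this section is proved in the Appendix.

\begin{lemma}\label{mom}
The limit $\rho(q)$ in \eqref{exps} exists for $q>0$. It is concave,
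$\rho(1)=1/2$, and $\rho$ is differentiable at $1$ with $0\le\rho'(1)\le1/2$.
Uniformly in $H\le\log^8m$,
\[
\mathbf E[\check p_m(H)^q]\le m^{-\rho(q)+o(1)} .
\]
\end{lemma}

\section{Change of measure and spinal decomposition}\label{s3}

\subsection{Convergence of the derivative martingale}

We use the truncation argument of \cite{BK04,HL23}. The many-to-one formula,
applied at the first passage below $-b$, gives
\begin{equation}\label{glob}
P_{k,x}\big(\inf_uV(u)<-b\big)\le e^{-x-b}.
\end{equation}
On the complementary event, the non-negative martingale $\sum_{|u|=n}e^{-V(u)}$
has mean at most $e^{-x}P_{k,x+b}(\tau>n)$, which tends to $0$. Hence this
martingale tends to $0$, and $\min_{|u|=n}V(u)\to\infty$ a.s.

\begin{lemma}\label{conv}
Under $P_{k,x}$, for every $b\in\mathbb R$, the sums
$D_n(b):=\sum_{|u|=n}U_n(V(u)+b)e^{-V(u)}$ converge a.s.\ to a finite limit
$D_\infty$ which does not depend on $b$.
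\end{lemma}

\begin{proof}
Keep in $D_n(b)$ only the particles with $V(u_i)\ge-b$ for $j\le i\le n$. For
$n\ge j$ this gives a non-negative martingale. It coincides with $D_n(b)$ for
all $n\ge j$ on an event whose probability tends to $1$ as $j\to\infty$. So
$D_n(b)$ converges. Let $b'\ge\max(b+1,-x)$. The mean of $D_n(b')-D_n(b)\ge0$ on
the event $\{\inf_uV(u)\ge-b'\}$ is at most
\[
e^{-x}E_{k,x+b'}[U_n(S_n)-U_n(S_n-b'+b);\tau>n],
\]
which tends to $0$ by Lemma \ref{dip}(1). The limit is monotone in $b$, so
letting $b'\to\infty$ concludes the proof.
\end{proof}

Let $Z_k$ have the law of $D_\infty$ under $P_{k,0}$. By Lemma \ref{conv},
$D_\infty$ has the law of $e^{-x}Z_k$ under $P_{k,x}$. Since generations are
finite,
\begin{equation}\label{fix}
D_\infty=\sum_{|u|=n}e^{-V(u)}Z^{(u)}_n ,
\end{equation}
where, given $\mathscr F_n$, the $Z_n^{(u)}$ are independent copies of $Z_n$.
Define
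\[
\varphi_k(x):=e^xE\big[1-\exp(-e^{-x}Z_k)\big].
\]
By \eqref{glob} and Fatou's lemma, for all real $x$ and $b$,
\begin{equation}\label{phiup}
\varphi_k(x)\le U_k(x+b)+e^{-b}.
\end{equation}

\subsection{Spinal decomposition}

Fix $k$ and $x\ge0$. Under $P_{k,x}$,
\[
M_n:=\sum_{|u|=n}U_n(V(u))e^{-V(u)}\one_{\{V(u_i)\ge0,\ k\le i\le n\}}
\]
is a non-negative martingale. Let $Q_{k,x}$ have density $M_n/M_k$ with respect
to $P_{k,x}$ on $\mathscr F_n$. We recall the spinal decomposition (see
\cite{BK04} and \cite[Section 3.2]{HL23}), whose proof uses only the harmonicity
of $U$. Under $Q_{k,x}$ there is a distinguished line of descent $(w_i)$ with
the following properties.
\begin{itemize}
\item The positions $(V(w_i))$ have law $P^+_{k,x}$.
\item The offspring of $w_i$ has its original law biased by
$\Sigma_i:=\sum_vU_{i+1}(V(v))e^{-V(v)}$, where the sum is over the children of
$w_i$. All other particles reproduce as under $P_{k,x}$.
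\item Given $\mathscr F_n$, $w_n=u$ with probability proportional to the term of
$u$ in $M_n$.
\end{itemize}
Let $M_n^{(j)}$ be the part of $M_n$ that comes from descendants of $w_j$, where
$j<n$. Given the spine and its children, its mean is at most
$\sum_{i\ge j}\Sigma_i$. By Jensen's inequality, for $a>0$,
\begin{equation}\label{jen}
Q_{k,x}\big[1\wedge(M^{(j)}_n/a)\big]
\le Q_{k,x}\Big[1\wedge\sum_{i\ge j}\Sigma_i/a\Big].
\end{equation}
Put $U^*_i(z)=\sup_yU_i(z+y)e^{-\delta|y|}$. Using $1\wedge y\le y^t$ and
\eqref{a3}, we get for $0<t\le\delta$ and any interval $I$
\begin{equation}\label{sib}
Q_{k,x}[1\wedge(\Sigma_i/a);V(w_i)\in I]\le\frac{Ca^{-t}}{U_k(x)}
E_{k,x}\big[e^{-tS_i}U^*_{i+1}(S_i)^{1+t};\tau>i,S_i\in I\big].
\end{equation}
Since $U^*$ grows polynomially, it follows that for large $j+x$
\begin{equation}\label{high}
\sum_{i\ge j}Q_{k,x}[1\wedge(\Sigma_i/a);V(w_i)\ge\log^7(i+x)]
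\le\frac{e^{-\log^6(j+x)}}{a^\delta U_k(x)} .
\end{equation}
Finally, $D_\infty\ge M_\infty$ and $1-e^{-y}\ge ye^{-y}$. Therefore
$\varphi_k(x+\log a)\ge U_k(x)Q_{k,x}[e^{-M_\infty/a}]$, and \eqref{jen} with
Fatou's lemma gives
\begin{equation}\label{philow}
\varphi_k(x+\log a)\ge U_k(x)
\Big(1-Q_{k,x}\Big[1\wedge\sum_{i\ge k}\Sigma_i/a\Big]\Big).
\end{equation}

\begin{lemma}\label{comp}
For large $x$ and $k\le x^6$,
$|\varphi_k(x)-U_k(x)|\le U_k(x)\,x^{-1}\log^{17}x$.
\end{lemma}

\begin{proof}
For the upper bound, use \eqref{phiup} with $b=\log^7x$ and Lemma \ref{grad}.
For the lower bound, by \eqref{philow} with $a=1$ and \eqref{high}, it suffices
to bound $P^+_{k,x}(\exists i\ge k:S_i<\log^7(i+x))$. The times $i\le x^7$
contribute at most $Cx^{-1}\log^{16}x$, by \eqref{min} and Lemma \ref{grad}. The
later times contribute at most $x^{-3}$, by \eqref{late}.
\end{proof}

The next law of large numbers is proved by the second moment method under the
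spinal measure, following A\"id\'ekon and Shi \cite{AS14}.

\begin{lemma}\label{lln}
Let $f_n$ be functions depending only on $\xi$, with $|f_n|\le1$. With
$\mathbb P$-probability tending to $1$,
\[
\Big|\sum_{|u|=n}f_n(V(u))U_n(V(u))e^{-V(u)}-D_nE^+[f_n(S_n)]\Big|
\le e^{-(\log n)^{2/5}}.
\]
\end{lemma}

\begin{proof}
Let $\tilde f=f_n-E^+[f_n(S_n)]$. With probability tending to $1$ as
$k\to\infty$, no particle of generation at least $k$ is negative. On this event
$D_n$ is a finite sum of martingales $M_n$ started at generation $k$. So we may
fix $(k,x)$ and study the sum $N_n$ obtained from $M_n$ by multiplying the term
of $u$ by $\tilde f(V(u))$. Write $Q=Q_{k,x}$, and assume that $\xi$ satisfies
the conclusion of Proposition \ref{U}(3).

Let $j=\lfloor n^{1/4}\rfloor$, and let $M',N'$ be the parts of $M_n,N_n$ that
do not come from descendants of $w_j$. With the convention $0/0=0$, we have
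$|N_n/M_n-N'/M'|\le4M_n^{(j)}/M_n$. Hence
\[
Q[(N_n/M_n)^2]=Q[\tilde f(V(w_n))N_n/M_n]
\le Q[\tilde f(V(w_n))N'/M']+8Q[M^{(j)}_n/M_n].
\]
Given $V(w_j)$, the later spine is independent of $N'/M'$ and has law
$P^+_{j,V(w_j)}$. By Lemma \ref{har}(3), $Q(V(w_j)>n^{1/4})\le1/n$ for large
$n$. So the first term is at most $Ce^{-\sqrt{\log n}}$.

For the second term, \eqref{jen}, \eqref{high} and \eqref{late} give
$Q[1\wedge M^{(j)}_n]\le j^{-1/3}$. Also $Q(M_n\le\eta)\le\eta/M_k$. Taking
$\eta=j^{-1/6}$, we get $Q[M_n^{(j)}/M_n]\le(1+1/M_k)j^{-1/6}$. Thus
\[
E_{k,x}|N_n|=M_k\,Q|N_n/M_n|\le CM_ke^{-\frac12\sqrt{\log n}}
\]
for large $n$, and Markov's inequality concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{The tail}

Under $P_{k,x}$, let $\mathcal N$ be a Poisson variable with random mean
$D_\infty$. Then $\varphi_k(x)=e^xP_{k,x}(\mathcal N\ge1)$, and differentiation
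gives
\[
\psi_k(x):=\varphi_k'(x)=e^xP_{k,x}(\mathcal N\ge2).
\]
By \eqref{phiup}, $0\le\psi_k\le\varphi_k\le U_k+1$.

By \eqref{fix}, $\mathcal N=\sum_v\mathcal N_v$, where the sum is over the
children of the initial particle and the terms are independent given their
positions. Let $Y$ be the number of $v$ with $\mathcal N_v\ge1$. Then
\[
\Big|\one_{\{\mathcal N\ge2\}}-\sum_v\one_{\{\mathcal N_v\ge2\}}\Big|
\le Y\one_{\{Y\ge2\}}.
\]
Given the positions, $Y$ has mean $\Sigma=\sum_ve^{-V(v)}\varphi_{k+1}(V(v))$,
and $Y\one_{\{Y\ge2\}}$ has mean at most
$\Sigma\wedge\Sigma^2\le\Sigma^{1+\delta}$. By the many-to-one formula and
\eqref{a3}, for $x\ge1$,
\[
|\psi_k(x)-E_{k,x}\psi_{k+1}(S_{k+1})|\le e^xE_{k,x}[\Sigma^{1+\delta}]
\le C_\xi(1+k+x)^Ce^{-\delta x}.
\]
So Lemma \ref{grad} applies to $\psi$.

Let $x$ be large, $k\le x^6$ and $v=\lfloor\sqrt x\rfloor$. Applying Lemma
\ref{grad} to $\psi$ and to $g$, we find, up to additive errors of at most
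$x^{-9}U_k(x)$,
\begin{align}
\varphi_k(x+v)-\varphi_k(x)&=v\,\psi_k(x)\big(1+O(x^{-1/2}\log^9x)\big),\notag\\
U_k(x+v)-U_k(x)&=v\,g_k(x)\big(1+O(x^{-1/2}\log^9x)\big).\label{avg}
\end{align}
By Lemma \ref{comp}, the left sides differ by $O(U_k(x)x^{-1}\log^{17}x)$.
Recall also that $g_k(x)\le2U_k(x)x^{-1}\log^9x$. Using Lemma \ref{grad} once
more, we obtain for $|y|\le\log^2x$
\begin{equation}\label{psig}
|\psi_k(x+y)-g_k(x)|+|g_k(x+y)-g_k(x)|\le x^{-7/5}U_k(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}$(2)$]
Given a large $x$, take $A=\log\log n$ and choose $n$ with $x\in[r,2r]$. Lemma
\ref{dip}(2) and \eqref{up} give $g_0(x)\ge x^{2\gamma-1+o(1)}$. Lemma
\ref{grad} and Proposition \ref{U}(2) give the matching upper bound. By
\eqref{psig}, $\psi_0(x+y)\sim g_0(x+y)\sim g_0(x)$ for each fixed $y$. In
particular $\ell(y):=g_0(\log y)$ is slowly varying.

The second point of a unit Poisson process has density $se^{-s}$. Hence, as
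$t\downarrow0$,
\[
\int_0^\infty e^{-ty}\,y\,P(D_\infty>y)\,dy=t^{-1}\psi_0(\log(1/t))
\sim t^{-1}\ell(1/t).
\]
Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} gives
$\int_0^yzP(D_\infty>z)\,dz\sim y\ell(y)$. Subtract this relation at $y$ and at
$(1\pm\varepsilon)y$, and use the monotonicity of the tail. Letting
$\varepsilon\to0$ yields $yP(D_\infty>y)\sim\ell(y)$.

Now let $\beta=0$, so that $S$ is a quenched martingale. Let
$\widetilde U_k(x)=x-E_{k,x}S_\tau$ for $x\ge0$, and $\widetilde U_k(x)=0$ for
$x<0$. By \cite[Proposition 2.2]{HL23}, which is taken from \cite{HL22}, this
function is harmonic, non-decreasing, and positive on $[0,\infty)$.

The exit time from $[0,R]$ has mean at most $CR^2$, so the overshoot at that
time has mean at most $C\log R$. By optional stopping, the exit is through the
top with probability at most $(x+C\log R)/R$. Summing over $R=2^j(2+x)$ gives
\[
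0\le\widetilde U_k(x)-x\le C\log(2+x).
\]
So $\widetilde U$ is admissible, and $\widetilde U=\widetilde U_0(0)U$. Since
$\min_{|u|=n}V(u)\to\infty$, we get
$\widetilde D_\infty=\widetilde U_0(0)D_\infty$. By \eqref{avg},
$\widetilde U_0(0)g_0(x)\to1$, and so $P(\widetilde D_\infty>y)\sim1/y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(1)$]
In view of Lemma \ref{conv}, it remains to prove positivity. Let
$q(\xi)=\mathbb P_\xi(D_\infty=0)$, which is less than $1$ by part (2). Let
$\theta$ be the shift on environments. By the uniqueness in Proposition
\ref{U}(1), $P(Z_1=0)=q(\theta\xi)$. So \eqref{fix} gives
$q(\xi)=\mathbb E_\xi[q(\theta\xi)^N]\le q(\theta\xi)$, where $N\ge1$ is the
size of the first generation. By stationarity and ergodicity, $q$ is a constant,
and $q=\mathbb E[q^N]$. If $N=1$ a.s., then Jensen's inequality would give
$\mathbb E_\xi\sum_{|u|=1}V(u)e^{-V(u)}<0$, contrary to \eqref{a2}. Hence $q=0$.
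\end{proof}

\subsection{The stable limit}

Call a sequence of functions $F_n$, depending only on $\xi$, \textit{tame} if
for large $n$
\[
a_n|F_n(x)|\le\begin{cases}C_\xi\,U_n(2n^{1/4}),&0\le x\le n^{1/4},\\
C_\xi\,U_n(x)\,x^{-1}\log^Cx,&x>n^{1/4}.\end{cases}
\]

\begin{lemma}\label{tame}
If $(F_n)$ is tame, then in $\mathbb P$-probability
\[
\sum_{|u|=n}F_n(V(u))e^{-V(u)}-D_nE[F_n(S_n);\tau>n]\longrightarrow0 .
\]
If moreover $a_n|F_n(x)|\le x^{-4/3}U_n(x)$ for $x>n^{1/4}$, then
$E[F_n(S_n);\tau>n]\to0$ in $\mathbf P$-probability.
\end{lemma}

\begin{proof}
Let $x_n=\sqrt n\exp(-(\log n)^{1/3})$, and fix $k$ and $x\ge0$. Apply Lemma
\ref{low} with $H=2^jn^{1/4}\le2x_n$, and use \eqref{an}. This bounds
$E_{k,x}[|F_n(S_n)|;\tau>n,S_n\le x_n]$ by $\Lambda_n$ times a variable whose
$\mathbf P$-mean is at most $C(n^{-1/4}+x_n^2/n)$. So this expectation tends to
$0$ in probability. Localising at generation $k$ as in the proof of Lemma
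\ref{lln}, and using the many-to-one formula, we see that
$\sum_{|u|=n}|F_n(V(u))|e^{-V(u)}\one_{\{V(u)\le x_n\}}$ also tends to $0$.

For $x>x_n$ we have $|F_n(x)|\le\exp(2(\log n)^{1/3})U_n(x)$, and Lemma
\ref{lln} gives the first claim. The second claim follows because
$a_n^{-1}x_n^{-4/3}\to0$.
\end{proof}

For $s>0$ define
\[
F^s_n(x):=\frac{\varphi_n(x+\log(a_n/s))-U_n(x)}{a_n},\qquad
b_n:=-E[F^1_n(S_n);\tau>n].
\]
The sequence $g_n/a_n$ is tame by Lemma \ref{grad}. The sequence $F^s_n$ is tame
by \eqref{phiup} with $b=n^{1/4}$, Lemma \ref{comp} and Lemma \ref{grad}. By
\eqref{psig}, the second part of Lemma \ref{tame} applies to
$F^s_n-F^1_n+(\log s)g_n/a_n$. Therefore, in probability,
\begin{equation}\label{mean}
E[F^s_n(S_n);\tau>n]=-b_n-\log s+o(1).
\end{equation}
It also applies to $(U_n-U_n(\cdot-H))/(Ha_n)-g_n/a_n$ for integers $H$ of order
$\log n$. With Lemma \ref{dip}(1), this gives for every fixed $y>0$, in
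probability,
\begin{equation}\label{ret}
P^+\big(\inf_{i\ge n}S_i<y\log n\big)=(y+o(1))\,a_n\log n .
\end{equation}

By \eqref{fix},
\[
\mathbb E[e^{-sD_\infty/a_n}\mid\mathscr F_n]=\prod_{|u|=n}(1-\varepsilon_u),
\qquad\varepsilon_u=\frac s{a_n}e^{-V(u)}\varphi_n\big(V(u)+\log(a_n/s)\big).
\]
Lemma \ref{tame} and \eqref{mean} give, in probability,
\[
\sum_{|u|=n}\varepsilon_u=\frac{sD_n}{a_n}+s\sum_{|u|=n}F_n^s(V(u))e^{-V(u)}
=\frac{sD_n}{a_n}-sb_nD_n-D_ns\log s+o(1).
\]
Moreover $\sum\varepsilon_u^2\to0$ in probability. Indeed, the particles with
$V(u)\le n^{1/4}$ contribute $o(1)$ to $\sum\varepsilon_u$, by the proof of
Lemma \ref{tame}. The others satisfy $\varepsilon_u\le e^{-n^{1/5}}$, and the
sum of their $\varepsilon_u$ is at most $2sD_n/a_n$. Consequently, for every
$s>0$, in probability,
\[
\mathbb E\Big[\exp\Big(-s\Big(\frac{D_\infty-D_n}{a_n}+b_nD_n\Big)\Big)
\,\Big|\,\mathscr F_n\Big]\longrightarrow\exp(D_\infty s\log s).
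\]

Every subsequence has a further subsequence along which this holds a.s.\ for all
rational $s>0$. Along it, the continuity theorem for Laplace transforms shows
that the conditional laws, multiplied by $e^{-y}$, converge weakly. So the
conditional laws converge vaguely to $\mathcal S_{D_\infty}$. The limit is a
probability measure, hence the convergence is weak. This proves the limit
theorem in Theorem \ref{main}(3).

\subsection{The centring}

It remains to show that $b_n/\log n\to\kappa$. Note that $\kappa\ge1/2$, and fix
a small $\varepsilon>0$. By Lemma \ref{mom} we may choose $t\in(0,\delta]$ with
\[
\rho(1+t)\ge\tfrac12+t(\gamma_1-\varepsilon),\qquad
\rho(1-t)\ge\tfrac12-t(\gamma_1+\varepsilon).
\]
Put $H_i=\log^7i$. Let $Y_i^\pm:=\hat p_i(H_i)\,\check p_j(2H_i)^{1\pm t}$, with
$j=i+1$ for the sign $+$ and $j=i$ for the sign $-$. By independence and Lemma
\ref{mom},
\begin{equation}\label{Y}
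\mathbf E[Y_i^\pm]\le i^{-1\mp t\gamma_1+t\varepsilon+o(1)} .
\end{equation}

\textit{Upper bound.} Use \eqref{philow} with $k=n$ and $a=a_n$, and integrate
over $x$ against $P(S_n\in dx,\tau>n)$. With $Q=Q_{0,0}$, we get
\begin{align*}
a_nb_n\le{}&P^+\big(\exists i\ge n:S_i<(\kappa+3\varepsilon)\log i\big)\\
&+\sum_{i\ge n}Q\big[1\wedge(\Sigma_i/a_n);V(w_i)\ge(\kappa+3\varepsilon)\log i\big].
\end{align*}
Split the first event at time $n^{1+\varepsilon}$. By \eqref{ret} and
\eqref{late}, its probability is at most
$((1+\varepsilon)(\kappa+3\varepsilon)+o(1))a_n\log n$.

In the sum, the events $\{V(w_i)\ge H_i\}$ contribute $o(a_n)$ by \eqref{high}.
For $z\le H_i$ we have $U^*_{i+1}(z)\le2U_{i+1}(2H_i)$, and
$a_n^{-1}\le i^{1/2+o(1)}$. By \eqref{sib} and Lemma \ref{low}, the rest of the
$i$-th term is at most
\[
Ca_n^{-t}\,i^{-t(\kappa+3\varepsilon)}U_{i+1}(2H_i)^{1+t}P(\tau>i,S_i\le H_i)
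\le i^{-1/2+t(\gamma_1-3\varepsilon)+o(1)}Y_i^+ .
\]
By \eqref{Y}, the variable $i^{-1/2+t(\gamma_1-3\varepsilon)}Y_i^+$ has mean at
most $i^{-3/2-2t\varepsilon+o(1)}$. So the sum over $i\ge n$ is $o(a_n)$ in
probability. Thus $b_n\le((1+\varepsilon)(\kappa+3\varepsilon)+o(1))\log n$.

\textit{Lower bound.} Let $H=(\kappa-3\varepsilon)\log n$, and choose $\eta>0$
with $(\gamma_1+2\varepsilon)/(1+\eta)\ge\gamma_1+3\varepsilon/2$. Let $\sigma$
be the first $i\in[n,n^{1+\eta}]$ with
\[
S_i<H\quad\text{and}\quad U_i(S_i)\ge n^{\gamma-\gamma_1-2\varepsilon},
\]
and let $\sigma=\infty$ if there is no such $i$. By \eqref{an}, on
$\{\sigma<\infty\}$ we have
$a_ne^{S_\sigma}\le n^{-\varepsilon/2}U_\sigma(S_\sigma)$ for large $n$.

Under $P_{n,x}$, stop each line of descent at its own time $\sigma\wedge\tau$.
By the many-to-one formula, the mean number of stopped particles is at most
\[
e^{-x}\big(1+E_{n,x}[e^{S_\sigma};\sigma<\tau]\big).
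\]
By Fatou's lemma, the mean of $D_\infty$ on the event that no particle is
stopped is at most $e^{-x}U_n(x)P^+_{n,x}(\sigma=\infty)$. Hence
\[
\varphi_n(x+\log a_n)\le a_n+U_n(x)\big(P^+_{n,x}(\sigma=\infty)
+n^{-\varepsilon/2}P^+_{n,x}(\sigma<\infty)\big).
\]
Integrating over $x$, we get
$a_nb_n\ge(1-n^{-\varepsilon/2})P^+(\sigma<\infty)-a_n$.

By \eqref{ret} and \eqref{late},
\[
P^+(\sigma<\infty)\ge(\kappa-3\varepsilon-o(1))a_n\log n
-\sum_{n\le i\le n^{1+\eta}}
P^+\big(S_i<H,\,U_i(S_i)<n^{\gamma-\gamma_1-2\varepsilon}\big).
\]
By Lemma \ref{low} and the choice of $\eta$, the $i$-th term is at most
\[
n^{t(\gamma-\gamma_1-2\varepsilon)}U_i(2H_i)^{1-t}P(\tau>i,S_i\le H_i)
\le i^{-1/2-t(\gamma_1+3\varepsilon/2)+o(1)}Y_i^- .
\]
By \eqref{Y}, the variable $i^{-1/2-t(\gamma_1+3\varepsilon/2)}Y_i^-$ has mean
at most $i^{-3/2-t\varepsilon/2+o(1)}$. So the sum is $o(a_n)$ in probability,
and $b_n\ge(\kappa-3\varepsilon-o(1))\log n$. Letting $\varepsilon\to0$
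completes the proof of Theorem \ref{main}. \qed

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{free}.}
(1) The first bound follows from the uniform exponential moments, and the second
from Doob's inequality. For the third, one of the two halves of the sum has
modulus at least $(|z|-H)/2$. Condition on that half, and apply the
Kolmogorov--Rogozin concentration inequality to the other.

(2) By \eqref{a3}, each step is uniform on $(-\delta,\delta)$ with probability
$2\delta^2$, and has some other law otherwise. Condition on the set $I$ of
uniform steps and on the other steps. Put
\[
\zeta(x)=\delta^2-x^2,\qquad \Xi=\sum_{i\in I}\zeta(X_i),\qquad
T=\sum_{i\in I}X_i .
\]
Let $G=\{\Xi\ge2c_0m,\ |T|\le K\sqrt m\}$ with $c_0$ small. By Hoeffding's
inequality, $P(G^c)\le Ce^{-cK^2}$.

Let $X^v$ be the image of $X$ at time $v$ under the flow of the vector field
$(\zeta(X_i)/\Xi)_{i\in I}$. This flow preserves the open cube, increases every
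coordinate, and increases $T$ at unit speed. It changes $\Xi$ at speed at most
$2\delta$. So on $G$, for $|v|\le K\sqrt m$, we keep $\Xi\ge c_0m$ and
$|T|\le2K\sqrt m$ along the flow. The divergence of the field is
$-2T/\Xi+O(1/\Xi)=O(K/\sqrt m)$. The claim follows from the change of variables
formula.

(3) By Donsker's theorem for triangular arrays, the event
\[
\mathcal E=\{\min_i\bar S_i\ge-5\sqrt m,\ -4\sqrt m\le\bar S_m\le-3\sqrt m\}
\]
has probability at least $c$. For a large constant $K$, so does
$\mathcal E\cap G$. Apply (2) with $v\in[0,7\sqrt m]$ and average over $v$. This
gives
\[
P(\bar S_m\in dz,\ \min_i\bar S_i\ge-5\sqrt m)\ge c\,m^{-1/2}dz
\quad\text{on }\{|z|\le3\sqrt m\}.
\]
In general, cut the steps into $N=\lceil100A^2\rceil$ blocks of length about
$m'=m/N$. Require the walk to be within $\sqrt{m'}$ of $jz/N$ at the end of the
$j$-th block, for each $j<N$. The last display, applied to each block, gives a
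density of at least $c^Nm^{-1/2}$. \qed

\medskip
\noindent{\it Proof of Lemma \ref{mom}.}
Apply Harris' inequality first to $B$ and then to $W$, and use Brownian scaling.
This gives $\mathbf E\pi_{TT'}^q\ge\mathbf E\pi_T^q\,\mathbf E\pi_{T'}^q$, so
$\rho(q)$ exists by Fekete's lemma. It is non-negative and non-decreasing, and
it is concave by H\"older's inequality. Since $B-\beta W$ is a multiple of a
Brownian motion, $\rho(1)=1/2$. Hence the one-sided derivatives at $1$ lie in
$[0,1/2]$.

Let $\mathcal W$ be the Wiener measure, and let $f$ have Cameron--Martin norm
$\|f\|$. By the Cameron--Martin formula and H\"older's inequality, for
$0<\eta<1$ and any event $\mathcal A$,
\begin{equation}\tag{A.1}\label{CM}
\mathcal W(\mathcal A+f)\le\mathcal W(\mathcal A)^{1-\eta}
\exp\big((1/\eta-1)\|f\|^2/2\big).
\end{equation}

To prove differentiability, impose the constraint $B_t\ge\beta W_t$ only on a
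finite set of times, and call the resulting probability $\pi$. By Pr\'ekopa's
theorem, $\pi$ is a log-concave function of $W$. Optimising \eqref{CM} in $\eta$
shows that $\Gamma:=\sqrt{-2\log\pi}$ is $\beta$-Lipschitz in $W$ for the
Cameron--Martin norm. The law $\widetilde{\mathbf P}:=\pi\,\mathbf P/\mathbf E\pi$
has a log-concave density with respect to a Gaussian measure. So Lipschitz
functions satisfy Gaussian concentration under it (see \cite{Led01}): with
$\bar\Gamma=\widetilde{\mathbf E}\Gamma$,
\[
\widetilde{\mathbf E}e^{s(\Gamma-\bar\Gamma)}\le e^{\beta^2s^2/2}
\quad\text{for all real }s .
\]
Expand $\Gamma^2$ around $\bar\Gamma$ and use the Cauchy--Schwarz inequality.
For small $|t|$ this gives
\[
\log\widetilde{\mathbf E}[\pi^t]\le-t\bar\Gamma^2/2+Ct^2\bar\Gamma^2+C .
\]
Relative entropy is non-negative, so
$\bar\Gamma^2\le\widetilde{\mathbf E}\Gamma^2\le2\log(1/\mathbf E\pi)$. Adding
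the bounds for $t$ and $-t$, we get
\[
\log\mathbf E\pi^{1+t}+\log\mathbf E\pi^{1-t}-2\log\mathbf E\pi
\le Ct^2\log(1/\mathbf E\pi)+C .
\]
The constants do not depend on the set of times, so the same holds for $\pi_T$.
Thus $\rho(1+t)+\rho(1-t)\ge2\rho(1)-Ct^2$. Since $\rho$ is concave, it is
differentiable at $1$.

For the last claim, $\check p_m(H)$ has the law of $P_{0,H}(\tau>m)$. Embed the
wall $\omega$ in a Brownian motion by Skorokhod's method. Given the environment
and this motion, embed $S-\omega$ in a second Brownian motion, which is then
independent of both. Under the annealed law, each of the two sequences of
embedding times has i.i.d.\ increments with all moments finite. Their means are
$\sigma_A^2=\mathbf{Var}(\mathbb E_\xi S_1)$ and
$\sigma_Q^2=\mathbf E\,\mathrm{Var}_\xi(S_1)$.

Fix $\eta\in(0,1)$. Outside an event whose probability is smaller than any power
of $m$, the $i$-th embedding times are within $i^{3/5}$ of their means for all
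$i\in[m^\eta-1,m]$. After rescaling the two motions, and outside another such
event,
\[
|S_{\lfloor t\rfloor}-S_0-\sigma_QB_t+\sigma_AW_t|\le t^{1/3}
\quad\text{for all }t\in[m^\eta,m].
\]
Survival from $H\le\log^8m$ then implies
$B_t\ge\beta W_t-2t^{1/3}/\sigma_Q$ on this interval. Rescale time by $m^\eta$,
and apply \eqref{CM} with $f(t)=\min(t,t^{1/3})$, which has finite norm. For
large $m$ we obtain
\[
\mathbf E[P_{0,H}(\tau>m)^q]
\le C_{\eta,q}\,\mathbf E\big[\pi_{m^{1-\eta}}^{q(1-\eta)}\big]+m^{-\rho(q)-1}.
\]
The function $\rho$ is continuous on $(0,\infty)$, so letting $\eta\to0$ proves
the claim. \qed

\end{document}
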